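\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\bf A trichotomy for the occupation times of super-Brownian motion in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a super-Brownian motion on $\R^d$, $d\ge3$, whose growth rate is a centred Gaussian noise of strength $\beta$, white in time and smooth with finite range in space. Let $Y_T=\int_0^TX_s\,\ud s$. The long-time behaviour of this process has been studied for small and for large $\beta$. We treat every $\beta$. There are critical values $0<\beta_2<\beta_c$ and an exponent $p^*(\beta)$, which equals $2$ up to $\beta_2$ and then decreases continuously to $1+2/d$ at $\beta_c$. The process persists, and $Y_T$ obeys the law of large numbers, if and only if $\beta\le\beta_c$. In that case the fluctuations of $Y_T$ have exponent $\max\{\frac1{p^*},\frac{d+2}{2p^*}-\frac{d-2}2\}$, and a finite population survives to time $t$ with probability $t^{-1/(p^*-1)+o(1)}$. Thus, between $\beta_2$ and $\beta_c$, quadratic branching has the exponents of stable branching with a continuously varying index. For $\beta>\beta_c$, bounded sets have finite total occupation time and the survival probability is exponentially small.
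\end{abstract}

\section{Introduction}

The occupation measure $Y_T=\int_0^TX_s\,\ud s$ of a superprocess $X$ records where the population has spent its time, and its limit theory separates the long-time regimes of the process. For critical branching with Brownian motion in $\R^d$, this theory goes back to Iscoe \cite{Iscoe} and to Cox and Griffeath \cite{CG}. Suppose that the branching is stable of index $p\in(1+2/d,2]$ and that $X_0$ is Lebesgue measure. Then $T^{-1}Y_T$ converges to Lebesgue measure, and up to logarithms the fluctuations of $Y_T$ have order $T^{\xi(p)}$, where
\begin{equation}\label{xi}
\xi(p):=\max\Big\{\frac1p,\ \frac{d+2}{2p}-\frac{d-2}{2}\Big\};
\end{equation}
see \cite{Iscoe,BGT}. A finite population survives to time $t$ with probability of order $t^{-1/(p-1)}$. For supercritical superprocesses, Yang \cite{Yang} recently showed that occupation times fall into three regimes, selected by the spectral behaviour of the mean semigroup.

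In all these results the mean semigroup is deterministic. Much less is known when it is random. The basic model is the superprocess in a random environment of Mytnik \cite{Myt}. Mytnik and Xiong \cite{MX} proved local extinction in dimensions one and two, and for slowly decaying correlations. They conjectured persistence for $d\ge3$ when the correlations are weak and decay quickly. Chen, Ren and Zhao \cite{CRZ} proved this conjecture, and also proved local extinction for sufficiently strong noise. Fan, Hong and Xiong \cite{FHX} obtained laws of large numbers and central limit theorems for the occupation times, again for weak noise. These results leave three questions. Where is the transition? What happens at the transition? Do the classical exponents remain valid up to it?

We answer these questions for smooth non-negative covariances of finite range. The transition occurs at the critical point $\beta_c$ of the associated directed polymer, and the process persists at $\beta_c$ itself. The classical exponents hold only up to a strictly smaller value $\beta_2$. On $(\beta_2,\beta_c]$ they are replaced by those of $p$-stable branching, and $p$ runs through the whole interval $[1+2/d,2)$.

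In the rest of this section we introduce the model, state the results, and discuss the method and related work. Section~\ref{s2} contains estimates for the mean. The main results are proved in Section~\ref{s3}. The appendix proves the proposition which separates $\beta_2$ from $\beta_c$.

\medskip
\noindent\textit{Notation:} Throughout, $d\ge3$. For $z\in\Z^d$, put $Q_z:=z+[0,1)^d$ and $e_z(x):=\e^{-|x-z|}$, and let $Q:=Q_0$. The heat semigroup with generator $\frac12\Delta$ is $P_t$, and its kernel is $\mathsf p_t$. A non-negative function is identified with the measure having that density, so that $f(Q_z)=\int_{Q_z}f$. Kernels act on measures from the right. We write $\|\cdot\|$ for the norm of $L^2(\R^d)$ and $\|\cdot\|_q$ for the $L^q$ norm of a random variable. The symbol $\bE$ denotes averaging over auxiliary paths with the noise held fixed. The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, may depend on the model and on fixed exponents and test functions, but never on time.

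\subsection{Super-Brownian motion in a random environment}

Let $\varrho\in C_c^\infty(\R^d)$ be even and non-negative, with $\|\varrho\|=1$. Put $g:=\varrho*\varrho$, so that $0\le g\le g(0)=1$. Let $F(\ud t,x)$ be the convolution in space of a space-time white noise with $\varrho$. It has covariance $g(x-y)\ud t$. Let $(\F_t)$ be the filtration of the white noise. For a measure $\nu$ put
$$\G(\nu):=\iint g(x-y)\,\nu(\ud x)\nu(\ud y).$$

Fix $\beta>0$. Super-Brownian motion in the environment $\beta F$ is the continuous measure-valued Markov process $X$ with the following property. For smooth $\phi$ which decay exponentially together with their derivatives,
\begin{equation}\label{mp}
\la\phi,X_t\ra-\la\phi,X_0\ra-\int_0^t\la\tfrac12\Delta\phi,X_s\ra\ud s
\ \text{ is a martingale with bracket }\
\int_0^t\big(2\la\phi^2,X_s\ra+\beta^2\G(\phi X_s)\big)\ud s .
\end{equation}
We write $\pp_\mu$ for the law of $X$ started from $\mu$, averaged over the environment. If there is no subscript, $X_0$ is Lebesgue measure.

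\subsection{The mean propagator and the log-Laplace equation}

Let $B$ be a Brownian bridge from $x$ at time $s$ to $y$ at time $t$, and put
$$U_{s,t}(x,y):=\mathsf p_{t-s}(y-x)\,\bE\exp\Big(\beta\int_s^tF(\ud r,B_r)-\frac{\beta^2}2(t-s)\Big).$$
These kernels satisfy $U_{r,s}U_{s,t}=U_{r,t}$. They are stationary in space and time, and independent over disjoint time intervals. By time reversal, the field $U_{0,t}(x,y)$ has the same law as $U_{0,t}(y,x)$. The function $\nu U_{0,t}$ solves $\partial_tu=\frac12\Delta u+\beta u\dot F$ with initial value $\nu$. Since $g\le1$,
\begin{equation}\label{two}
\E[\nu U_{0,t}(y)]=\nu P_t(y),\qquad
\E\big[\nu U_{0,t}(y)\,\nu U_{0,t}(y')\big]\le\e^{\beta^2t}\,\nu P_t(y)\,\nu P_t(y').
\end{equation}

For bounded $f_0,f_1\ge0$, let $v$ be the unique non-negative solution of
\begin{equation}\label{ll}
\partial_tv=\tfrac12\Delta v-v^2+f_1+\beta v\dot F,\quad v_0=f_0,
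\qquad\text{that is,}\qquad
v_t=f_0U_{0,t}+\int_0^t(f_1-v_s^2)U_{s,t}\,\ud s.
\end{equation}
The solution can be restarted at any time from its current value, and it is increasing in its data.

We take the following description of $X$ from \cite{Myt,MX}; see also \cite{CRZ,FHX}, whose normalisations differ by constants. If $\mu$ is finite or is Lebesgue measure, then $X$ can be constructed jointly with $F$, and for $f_0,f_1\in C_c^+(\R^d)$,
\begin{equation}\label{dual}
\E_\mu\,\e^{-\la f_0,X_t\ra-\la f_1,Y_t\ra}=\E\,\e^{-\la v_t,\mu\ra},
\qquad \E_\mu[X_t\mid F]=\mu U_{0,t}.
\end{equation}
If $\mu$ is finite, $f_0$ may also be a constant.

The mean total mass given the environment, $Z_t:=U_{0,t}(0,\R^d)$, is a positive martingale. It is the partition function of the continuous directed polymer \cite{MSZ}. Define
$$p^*=p^*(\beta):=\sup\Big\{p\in[1,2]:\ \sup_t\E Z_t^p<\infty\Big\}.$$
Let $G$ be the Green function of $-\Delta$. The operator $K\phi:=G*(g\phi)$ is compact and symmetric on $L^2(g\,\ud x)$, and it has a positive kernel. We define $\beta_2>0$ by declaring $\beta_2^{-2}$ to be its largest eigenvalue. As recalled in Section~\ref{s22}, $Z$ is bounded in $L^2$ exactly when $\beta<\beta_2$.

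\subsection{Main results}

The first theorem identifies the three regimes.

\begin{theorem}\label{t1}
There is a number $\beta_c$ with $\beta_2<\beta_c\le\sqrt{d/2}\,\beta_2$ such that the following hold.
\begin{description}
\item[(i)] $p^*=2$ for $\beta\le\beta_2$.
\item[(ii)] $p^*$ is continuous and strictly decreasing on $[\beta_2,\beta_c]$, and $p^*(\beta_c)=1+2/d$.
\item[(iii)] For $\beta>\beta_c$, we have $p^*=1$ and $\E Z_t^{1/2}\le C\e^{-ct}$.
\end{description}
\end{theorem}

In the next two theorems, $X_0$ is Lebesgue measure and $f\in C_c^+(\R^d)$ is not identically zero.

\begin{theorem}\label{t2}
\begin{description}
\item[(i)] If $\beta\le\beta_c$, then $X_t$ converges in distribution, for the vague topology, to a random measure whose intensity is Lebesgue measure. Moreover,
$$T^{-1}\la f,Y_T\ra\to\la f,1\ra\quad\text{in }L^1\text{ as }T\to\infty.$$
This convergence also holds almost surely if $\beta<\beta_c$.
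\item[(ii)] If $\beta>\beta_c$, then $\E\la f,X_t\ra^{1/2}\le C\e^{-ct}$, and $\la f,Y_\infty\ra<\infty$ almost surely.
\end{description}
\end{theorem}

\begin{theorem}\label{t3}
If $\beta\le\beta_c$ and $1\le q<p^*$, then with $\xi$ as in \eqref{xi},
$$\big\|\la f,Y_T\ra-T\la f,1\ra\big\|_q=T^{\xi(p^*)+o(1)}\quad\text{as }T\to\infty.$$
\end{theorem}

\begin{theorem}\label{t4}
Let $\mu\ne0$ be a finite measure with compact support. If $\beta\le\beta_c$, then
$$\pp_\mu(X_t\neq0)=t^{-1/(p^*-1)+o(1)}\quad\text{as }t\to\infty.$$
For $\beta<\beta_2$ this probability is of exact order $1/t$. For $\beta>\beta_c$ it is at most $C\e^{-ct}$.
\end{theorem}

\begin{remark}\rm
As $\beta$ goes from $\beta_2$ to $\beta_c$, the survival exponent increases continuously from $1$ to $d/2$. The fluctuation exponent increases from its classical value, $3/4$ for $d=3$ and $1/2$ for $d\ge4$, to $1$. Our results identify exponents. We do not prove convergence to a stable limit law in the intermediate regime.
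\end{remark}

\subsection{Heuristics and related literature}

A small solution of \eqref{ll} follows the linear equation. The absorption term $-v^2$ matters only where the noise has raised $v$ to order one. Starting from a level $\theta$, this happens at a given site with probability about $\theta^{p^*}$. The mean $m(t)$ of a spatially homogeneous solution should therefore satisfy $m'\approx-m^{p^*}$. This is the log-Laplace equation of $p^*$-stable branching.

The main step, Proposition~\ref{decay}(ii), proves the required lower bound on the absorption. We exhibit a convex Lipschitz functional which doubles under the linear flow as long as the solution is small. Only absorption can prevent it from growing without bound. Comparing the resulting decay $t^{-1/(p^*-1)}$ with the diffusive decay $t^{-d/2}$ then produces the threshold $1+2/d$.

Theorem~\ref{t1} concerns the polymer alone, and its analogue on $\Z^d$ is known. There, $\beta_2<\beta_c$ follows from work of Birkner, Greven and den Hollander \cite{BGH}, Birkner and Sun \cite{BS} and Berger and Toninelli \cite{BT}. The bound $p^*\ge1+2/d$ in weak disorder and the regularity of $p^*$ are due to Junk \cite{J1,J2}. Exponential decay throughout strong disorder and the behaviour at $\beta_c$ are due to Junk and Lacoin \cite{JL1,JL2}. Junk \cite{J1} also expressed the fluctuation exponent of spatial averages of the partition function through $p^*$. That is the closest precedent for Theorem~\ref{t3}. These results do not apply to the continuous model, so we prove what we need.

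Several ingredients come from the same literature. The link between moments and local peaks is from \cite{J1,JL2}, and the Green-function test used to obtain it goes back to Carmona and Hu \cite{CH}. The overlap argument and the fractional moment criterion for exponential decay are from \cite{CSY,CV}. The appendix uses size-biasing as in \cite{Bir}, and the change of measure method of \cite{DGLT,GLT}. Our route differs in two places. We obtain the threshold $1+2/d$ and the exponential decay from the nonlinear equation \eqref{ll}. We also replace the quadratic change of measure of \cite{GLT} by a count of rare windows. Finally, Birkner, Geiger and Kersting \cite{BGK} gave survival and extinction criteria for branching random walks in a space-time random environment. To our knowledge, Theorems~\ref{t2}--\ref{t4} are new.

\section{Preliminaries}\label{s2}

We write
$$u_t:=1_QU_{0,t},\qquad \bar Z_t:=\la1,u_t\ra,\qquad \bu_t:=1U_{0,t},\qquad a_p(t):=\E\sum_zu_t(Q_z)^p.$$
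The continuous martingale $\bar Z$ has bracket $\beta^2\int_0^t\G(u_s)\ud s$. By time reversal, $\bu_t(x)$ has the law of $Z_t$, and $\bu_t(Q)$ has the law of $\bar Z_t$. Since $g$ is non-negative, compactly supported and positive near $0$, finite measures $\nu$ satisfy
\begin{equation}\label{cells}
\|\nu P_s\|^2\lesssim\sum_z\nu(Q_z)^2\asymp\G(\nu)\qquad\forall s\in[1,2].
\end{equation}

\subsection{Local estimates}

The constants in the next two lemmas are uniform for $\beta$ in bounded sets.

\begin{lemma}\label{har}
The following hold uniformly in $s\in[1,2]$.
\begin{description}
\item[(i)] $S_z:=\sup_{Q\times Q_z}U_{0,s}$ satisfies $\|S_z\|_2\lesssim\e^{-|z|}$.
\item[(ii)] There is a random variable $\kappa_s$, determined by the white noise in $[0,s]\times B(0,C)$, such that $U_{0,s}\ge\kappa_s$ on $Q\times Q$ and $\pp(\kappa_s\ge c)\ge1/2$.
\end{description}
\end{lemma}

\begin{proof}
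Write the bridge as $x+(y-x)r/s+b_r$, where $b$ is a bridge from $0$ to $0$. For fixed $b$, the field
$$H_b(x,y):=\int_0^sF\big(\ud r,\,x+(y-x)r/s+b_r\big)$$
is centred Gaussian with variance $s$. Since $1-g(x)\lesssim|x|^2$, its canonical metric is at most a constant times the Euclidean one. By the inequalities of Dudley and Borell, $H^*_{b,z}:=\sup_{Q\times Q_z}|H_b|$ has Gaussian tails, uniformly in $b$, $z$ and $s$. Minkowski's inequality gives (i). For (ii), keep only the bridges with $\sup|b|\le1$ and apply Jensen's inequality. This allows us to take $\kappa_s:=c\exp(-\beta\,\bE[H^*_{b,0}\mid\sup|b|\le1])$.
\end{proof}

We have $Z_{t+1}\le\sum_zS_z\la1,1_{Q_z}U_{1,t+1}\ra$, with $s=1$ in the definition of $S_z$. Jensen's and Minkowski's inequalities therefore give
\begin{equation}\label{equiv}
\E\bar Z_t^p\le\E Z_t^p\le\E Z_{t+1}^p\lesssim\E\bar Z_t^p\qquad\forall p\in[1,2].
\end{equation}

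\begin{lemma}\label{step}
Let $p\in[1,2]$. For a deterministic finite measure $\nu$ and a deterministic bounded $\Psi\ge0$,
$$\E\big|\la\Psi,\nu U_{0,1}-\nu P_1\ra\big|^p\lesssim\sum_w\la e_w,\nu\ra^p\la e_w,\Psi\ra^p.$$
\end{lemma}

\begin{proof}
The variable on the left is the terminal value of the martingale $\la P_{1-s}\Psi,\nu U_{0,s}\ra-\la\Psi,\nu P_1\ra$. By \eqref{cells}, its bracket is at most $C\sum_w\int_0^1J_w(s)^2\ud s$, where $J_w(s):=\int_{Q_w}(\nu U_{0,s})P_{1-s}\Psi$. By \eqref{two}, $\E J_w(s)^2\lesssim(\E J_w(s))^2$. One of $s$ and $1-s$ is at least $1/2$, so
$$\int_{Q_w}\mathsf p_s(x-y')\mathsf p_{1-s}(y'-y)\,\ud y'\lesssim e_w(x)e_w(y).$$
Hence $\E J_w(s)\lesssim\la e_w,\nu\ra\la e_w,\Psi\ra$. Now apply the Burkholder--Davis--Gundy (BDG) inequality, the subadditivity of $x^{p/2}$, and Jensen's inequality.
\end{proof}

\begin{lemma}\label{sig}
Let $\Sigma:=\int_0^\infty\|u_t\|^2\ud t+\sum_{n\ge1}\|u_n\|^2$. For $q\in(0,2)$ we have $\E\Sigma^{q/2}\lesssim\E\sup_t\bar Z_t^q$. In particular, $\E\Sigma^{q/2}<\infty$ whenever $q<p^*$.
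\end{lemma}

\begin{proof}
By \eqref{two} and \eqref{cells}, $\E[\|u_{t+s}\|^2\mid\F_t]\lesssim\G(u_t)$ for $s\in[1,2]$. Thus
$$A_t:=\int_0^t\big(\|u_{r+1}\|^2+\|u_{\lceil r\rceil+1}\|^2\big)\ud r$$
satisfies $\E A_\tau\lesssim\E\la\bar Z\ra_\tau$ for every stopping time $\tau$. Stopping when $\la\bar Z\ra$ reaches $\lambda$, we get
$$\pp(A_\infty>\lambda)\le\pp(\la\bar Z\ra_\infty\ge\lambda)+C\lambda^{-1}\E[\la\bar Z\ra_\infty\wedge\lambda].$$
Integrate against $\lambda^{q/2-1}\ud\lambda$ and use BDG. The remaining part $\Sigma-A_\infty$ has finite mean. The last assertion follows from \eqref{equiv} and Doob's inequalities.
\end{proof}

\subsection{The ground state and monotonicity}\label{s22}

The top eigenfunction of $K$ extends, through $h=\beta_2^2Kh$, to a smooth function with bounded derivatives such that
\begin{equation}\label{gs}
\Delta h+\beta_2^2gh=0,\qquad h(x)\asymp(1+|x|)^{2-d}.
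\end{equation}
Let $D$ be the diffusion with generator $\Delta$, and put $\ell_t:=\int_0^tg(D_s)\ud s$. Then $\E Z_t^2=\bE_0\e^{\beta^2\ell_t}$, and Kac's moment formula gives $\bE_x\e^{\lambda\ell_\infty}=\sum_n\lambda^nK^n1(x)$. Since $K1\asymp h$, it follows that $Z$ is bounded in $L^2$ if and only if $\beta<\beta_2$. In the same way, for $0<\delta<\beta_2^2$ and a fixed bounded $\phi\ge0$ with compact support,
\begin{equation}\label{sub}
\sup_x\bE_x\e^{(\beta_2^2-\delta)\ell_\infty}\lesssim\frac1\delta,\qquad
\sup_x\int_0^\infty\bE_x\big[\e^{(\beta_2^2-\delta)\ell_t}\phi(D_t)\big]\ud t\lesssim\frac1\delta .
\end{equation}
Indeed, the integral equals $\sum_n(\beta_2^2-\delta)^nK^n(G*\phi)(x)$, and $G*\phi\lesssim h$.

For $\beta'<\beta$, the variable $Z_t$ at $\beta'$ is obtained from $Z_t$ at $\beta$ by the Ornstein--Uhlenbeck operator with correlation $\beta'/\beta$. Hence $p^*$ is non-increasing. By Nelson's hypercontractivity theorem \cite{Nel}, this operator is a contraction from $L^p$ to $L^q$ when $p>1$ and $(q-1)\beta'^2=(p-1)\beta^2$. If $\beta'\ge\beta_2$, then $Z$ is unbounded in $L^2$ at $\beta'$. Therefore
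\begin{equation}\label{hyp}
(p^*(\beta)-1)\beta^2\le(p^*(\beta')-1)\beta'^2\qquad\forall\,\beta>\beta'\ge\beta_2.
\end{equation}
In particular, $p^*(\beta)<2$ for $\beta>\beta_2$.

We also note that, for fixed $t$ and $\nu$, the map $\beta\mapsto\nu U_{0,t}$ is continuous into $L^2(\pp;L^1(\R^d))$. This follows from Minkowski's inequality under the path integral.

\subsection{A criterion for bounded moments}

For integers $k\ge1$ and $r\ge0$, put
$$b_k(r):=\E\sum_z\big(1_QP_rU_{0,k}\big)(Q_z)^p .$$

\begin{lemma}\label{crit}
Let $p\in(1+2/d,2)$.
\begin{description}
\item[(i)] $b_k(r)\lesssim\min\{a_p(k),\ (1+r)^{-d(p-1)/2}\,\E Z_k^p\}$.
\item[(ii)] If $\liminf_k\sum_rb_k(r)=0$ at some $\beta$, then $p^*\ge p$ in a neighbourhood of $\beta$.
\end{description}
\end{lemma}

\begin{proof}
(i) We have $1_QP_r\le\sum_wc_w1_{Q_w}$ with $\sum_wc_w\lesssim1$ and $\sum_wc_w^p\lesssim(1+r)^{-d(p-1)/2}$. Minkowski's inequality gives the first bound. For the second, put $V_{w,z}:=(1_{Q_w}U_{0,k})(Q_z)$, so that $\sum_wV_{w,z}=\bu_k(Q_z)$. By Jensen's inequality and translation invariance,
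$$b_k(r)\le\sum_wc_w^p\sum_z\E\big[V_{w,z}\,\bu_k(Q_z)^{p-1}\big]=\sum_wc_w^p\ \E\,\bu_k(Q)^p .$$

(ii) For $n\ge k$, put $\Psi_z:=U_{n-k,n}(\cdot,Q_z)$. This function is a.s.\ bounded by Lemma~\ref{har}(i), and it is independent of $\F_{n-k}$. We have
$$u_n(Q_z)=\la\Psi_z,1_QP_{n-k}\ra+\sum_{j=0}^{n-k-1}\big\la P_{n-k-j-1}\Psi_z,\ u_jU_{j,j+1}-u_jP_1\big\ra .$$
Given $\Psi_z$, the summands are martingale differences. By Burkholder's inequality, the $p$th moment of their sum is at most a constant times the sum of their $p$th moments. We bound each of these by Lemma~\ref{step} and sum over $z$. Since $e_w\lesssim\sum_{w'}\e^{-|w-w'|}1_{Q_{w'}}$, Minkowski's inequality gives
$$\sum_w\E\la e_w,u_j\ra^p\lesssim a_p(j),\qquad \sum_z\E\la e_w,P_r\Psi_z\ra^p\lesssim b_k(r).$$
We obtain
$$a_p(n)\le C_0\,b_k(n-k)+C_0\sum_{j<n-k}a_p(j)\,b_k(n-k-j-1),$$
where $C_0$ does not depend on $k$ and is locally bounded in $\beta$.

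If $C_0\sum_rb_k(r)<1/2$ for some $k$, then summing over $n$ shows that $\sum_na_p(n)<\infty$. Lemma~\ref{step} with $\Psi=1$ then gives $\sup_n\E\bar Z_n^p\lesssim1+\sum_na_p(n)<\infty$. Finally, for fixed $k$, the sum $\sum_rb_k(r)$ is continuous in $\beta$, by (i) and dominated convergence.
\end{proof}

\begin{lemma}\label{lsc}
The function $p^*$ is lower semicontinuous at every $\beta$ with $p^*(\beta)>1+2/d$.
\end{lemma}

\begin{proof}
Let $1+2/d<p<p^*(\beta)$. The variable $\sum_zu_k(Q_z)^p$ is at most $\sup_t\bar Z_t^p$, which is integrable. It is also at most $\bar Z_k\|u_k\|^{p-1}$, which tends to $0$ a.s.\ by Lemma~\ref{sig}. Thus $a_p(k)\to0$. By Lemma~\ref{crit}(i) and dominated convergence, $\sum_rb_k(r)\to0$. Now apply Lemma~\ref{crit}(ii).
\end{proof}

\begin{proposition}\label{marg}
We have $p^*(\beta)\to2$ as $\beta\downarrow\beta_2$. In particular, $p^*(\beta_2)=2$.
\end{proposition}

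The proof is given in the appendix.

\section{Proofs of the main results}\label{s3}

\subsection{High peaks}

Above $\beta_2$, large values of the total mass come from large values of the mass of a single cube.

\begin{lemma}\label{peak}
Let $\beta>\beta_2$ and $p>p^*$. There are $A>1$ and an integer $L$ with the following property. For each $n\ge1$ there is an event $\mathcal H_n$, determined by the white noise in $[0,nL]\times B(0,nL)$, such that $\pp(\mathcal H_n)\ge A^{-pn}$ and, on $\mathcal H_n$,
$$\inf_{x\in Q}U_{0,t}(x,Q_z)\ge A^n\quad\text{for some integer }t\le nL\text{ and some }|z|\le nL .$$
\end{lemma}

\begin{proof}
Put $M_t:=\max_zu_t(Q_z)$ and $M_t^*:=\sup_{s\le t}M_s$. For a large constant $C_1$, \eqref{gs} gives
$$(\Delta+\beta^2g)(1-C_1h)=g\big(\beta^2-C_1(\beta^2-\beta_2^2)h\big)\le0 .$$
By It\^o's formula, $N_t:=\la(1-C_1h)*u_t,u_t\ra$ is therefore a supermartingale, with $N_0\le1$. Since $h$ vanishes at infinity,
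$$C_1\la h*u_t,u_t\ra\le\tfrac14\bar Z_t^2+C\bar Z_tM_t .$$
Hence $N_t\ge\frac12\bar Z_t^2-CM_t^2$. As $M_0=1$, we get $\E\bar Z_\tau^2\lesssim\E(M^*_\tau)^2$ for all bounded stopping times $\tau$. Lenglart's domination inequality \cite[Proposition IV.4.7]{RY} turns this into
$$\E\sup_t\bar Z_t^{q}\lesssim\E(M_\infty^*)^{q}\qquad\forall q\in(0,2).$$
Take $q\in(p^*,p\wedge2)$, which is possible by \eqref{hyp}. The left side is then infinite by \eqref{equiv}. Consequently,
\begin{equation}\label{tail}
\limsup_{a\to\infty}a^p\,\pp(M_\infty^*>a)=\infty .
\end{equation}

Let $\sigma$ be the first time at which $M$ reaches $a$, and apply Lemma~\ref{har}(ii) between the times $\sigma$ and $\lceil\sigma\rceil+1$. With probability at least $\frac12\pp(M^*_\infty>a)$, some cube has mass at least $ca$ at an integer time. Now insert one more unit of time at the beginning, and use Lemma~\ref{har}(ii) again. With $A:=c^2a/2$ we obtain
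$$\pp\Big(\kappa_1\,(1_QU_{1,t})(Q_z)>A\text{ for some integer }t\text{ and some }z\Big)\ge\tfrac14\pp(M^*_\infty>a).$$
By \eqref{tail}, we can choose $a$ so that $A>1$ and the right side exceeds $A^{-p}$. By monotone convergence, the probability still exceeds $A^{-p}$ for large $L$ if we require $t\le L$ and $|z|\le L$, and count in $U_{1,t}$ only the paths which stay in $B(0,L/2)$. This defines $\mathcal H_1$.

The first $t$ at which this event occurs is a stopping time, and a corresponding $z$ can be chosen at that time. Repeat the trial from $(t,z)$ with the shifted noise. Let $\mathcal H_n$ be the event that $n$ successive trials succeed.
\end{proof}

Define
$$\alpha_p(t):=\E\sum_z\Big(\inf_{x\in Q}U_{0,t}(x,Q_z)\Big)^p .$$
If $\beta>\beta_2$ and $p^*<p'<p$, then Lemma~\ref{peak} for $p'$ gives $\sum_{t\le nL}\alpha_p(t)\ge A^{(p-p')n}$. Hence
\begin{equation}\label{expand}
\sup_{t\in\mathbb N}\alpha_p(t)=\infty\qquad\text{if }\beta>\beta_2\text{ and }p>p^*.
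\end{equation}

\begin{lemma}\label{usc}
The function $p^*$ is upper semicontinuous on $(\beta_2,\infty)$.
\end{lemma}

\begin{proof}
Let $p^*(\beta)<p<2$. Since $x^p$ is superadditive, $\alpha_p(t+s)\ge\alpha_p(t)\alpha_p(s)$. Also $\alpha_p(t)\le\E Z_t^p$. So $p^*\le p$ as soon as $\alpha_p(t)>1$ for one $t$.

By Lemma~\ref{har}(ii), $\alpha_p(t+1)\ge c_1a_p(t)$, locally uniformly in $\beta$. By \eqref{expand} and the inequality $a_p\ge\alpha_p$, we have $c_1a_p(t)>1$ for some $t$. By continuity, this remains true in a neighbourhood of $\beta$.
\end{proof}

\subsection{Decay in the log-Laplace equation}

Let $v^\theta$ solve \eqref{ll} with $f_0\equiv\theta$ and $f_1=0$. It is stationary in space. Put $m_\theta(t):=\E v_t^\theta(0)$. Then
\begin{equation}\label{ode}
m_\theta'(t)=-\E v_t^\theta(0)^2\le-m_\theta(t)^2,\qquad\text{so that}\qquad m_\theta(t)\le1/t .
\end{equation}

\begin{proposition}\label{decay}
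The following hold uniformly in $\theta>0$ and $t\ge4$.
\begin{description}
\item[(i)] If $p\in(1,2]$ and $\sup_s\E Z_s^p<\infty$, then $m_\theta(t)\ge\theta-Ct\theta^p$.
\item[(ii)] If $\beta>\beta_2$ and $p\in(p^*,2)$, then $m_\theta(t)\le Ct^{-1/(p-1)}$.
\end{description}
\end{proposition}

\begin{proof}
We drop $\theta$ from $v$ and $m$.

(i) Restart the equation at time $s$ from $\tilde v:=v_s1_{\{v_s\le1\}}$, which can only decrease the solution. The restarted solution is at most $\tilde vU_{s,\cdot}$. By \eqref{two}, Jensen's inequality and stationarity, its mean decreases by at most $\e^{\beta^2}\E\tilde v(0)^2$ in unit time. Thus
$$m(s+1)\ge m(s)-\E[v_s(0);v_s(0)>1]-\e^{\beta^2}\E[v_s(0)^2;v_s(0)\le1]\ge m(s)-C\,\E v_s(0)^p .$$
Since $v_s\le\theta\bu_s$, the last term is at most $C\theta^p$. Sum over integers $s$.

(ii) Let $\chi(x):=x^p$ for $x\le1$, and $\chi(x):=1+p(x-1)$ for $x>1$. This function is convex, superadditive and $p$-Lipschitz. Put $\Phi(t):=\E\chi(v_t(Q))$, so that $\Phi\le pm$. By \eqref{expand}, we can fix $T$ with $\alpha_p(T)>2$.

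The linear evolution $w:=v_tU_{t,t+T}$ dominates $v_{t+T}$ and has mean $m(t)$. By the Lipschitz property,
\begin{equation}\label{lip}
\Phi(t+T)\ge\E\chi(w(Q))-p\big(m(t)-m(t+T)\big).
\end{equation}
Put $\zeta_z:=\inf_{x\in Q_z}U_{t,t+T}(x,Q)$. These variables are independent of $v_t$, and $\sum_z\E\zeta_z^p=\alpha_p(T)$. We have $w(Q)\ge\sum_zv_t(Q_z)\zeta_z$. Superadditivity and stationarity give
$$\E\chi(w(Q))\ge\E\,\Gamma(v_t(Q)),\qquad\text{where }\Gamma(a):=\sum_z\E\chi(a\zeta_z).$$
By monotone convergence, $a^{-p}\Gamma(a)\to\alpha_p(T)>2$ as $a\downarrow0$. So $\Gamma\ge2\chi$ near $0$, and therefore $\Gamma(a)\ge2\chi(a)-Ca^2$ for all $a\ge0$. Moreover, $\E v_t(Q)^2\le-m'(t)$ by \eqref{ode}. Inserting these bounds into \eqref{lip} yields
$$\Phi(t+T)\ge2\Phi(t)-p\big(m(t)-m(t+T)\big)+Cm'(t).$$

Integrate this inequality over $[t,t']$. Since $m$ is decreasing,
$$\int_t^{t'}\Phi(s+T)\,\ud s\le\int_t^{t'}\Phi(s)\,\ud s+pTm(t),\qquad
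\int_t^{t'}\big(m(s)-m(s+T)\big)\ud s\le Tm(t).$$
It follows that $\int_t^\infty\Phi(s)\,\ud s\lesssim m(t)$. For $s\ge1$ we have $m(s)\le1$, so $\Phi(s)\ge m(s)^p$ by Jensen's inequality. Thus $I(t):=\int_t^\infty m(s)^p\ud s$ satisfies $I\lesssim m$ on $[1,\infty)$, that is, $-I'\gtrsim I^p$. Hence $I(t)\lesssim t^{-1/(p-1)}$ for $t\ge2$. The assertion follows because $t\,m(2t)^p\le I(t)$.
\end{proof}

If this decay is faster than diffusive, it forces the linear equation to decay as well.

\begin{proposition}\label{gap}
If $p^*<1+2/d$, then $p^*=1$. Moreover, for every finite measure $\nu$ with compact support, $\E\la1,\nu U_{0,t}\ra^{1/2}\lesssim\e^{-ct}$.
\end{proposition}

\begin{proof}
By Proposition~\ref{marg} and monotonicity, $\beta>\beta_2$.

\smallskip
\noindent Step 1. Let $n(T):=\E\la1,v_T\ra\le1$, where $v$ solves \eqref{ll} with $f_0=1_Q$ and $f_1=0$. Use $v_T\le v^1_T$ on the ball of radius $T^{1/2+\epsilon}$, and $v_T\le u_T$ outside it. Proposition~\ref{decay}(ii) then gives
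\begin{equation}\label{nT}
n(T)\lesssim T^{d/2+d\epsilon-1/(p-1)}\qquad\forall p\in(p^*,2),\ \epsilon>0 .
\end{equation}

\noindent Step 2. We show that
\begin{equation}\label{back}
\E[\bar Z_T\wedge1]\lesssim n(T)^{1/16}.
\end{equation}
Let $\theta\le1$, and let $\tilde v$ start from $\theta1_Q$, so that $\tilde v\le v\wedge\theta u$. The non-negative process $\theta\bar Z_t-\la1,\tilde v_t\ra$ is the sum of $\int_0^t\|\tilde v_s\|^2\ud s$ and a martingale starting from $0$. Let $\tau$ be the time at which $\int_0^t\|u_s\|^2\ud s$ reaches $\lambda$. Optional stopping gives
$$\theta\,\E[\bar Z_T;\tau>T]\le n(T)+\theta^2\lambda .$$
Lemma~\ref{sig} with $q=1/2$ gives $\pp(\tau<\infty)\lesssim\lambda^{-1/4}$. Therefore
$$\E[\bar Z_T\wedge1]\lesssim\lambda^{-1/4}+\theta\lambda+n(T)/\theta .$$
Taking $\theta=n(T)^{1/2}$ and $\lambda=n(T)^{-1/4}$ proves \eqref{back}.

\smallskip
\noindent Step 3. Taking $p<1+2/d$ in \eqref{nT}, we see that $\bar Z_T\to0$ in probability. So $\bar Z$ is not uniformly integrable, and $p^*=1$. Now \eqref{nT} holds for every $p>1$. By Cauchy--Schwarz, $\E\bar Z_T^{1/2}\le(2\,\E[\bar Z_T\wedge1])^{1/2}$, so this quantity decays faster than any power of $T$.

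Put $\iota(t):=\E\sum_z(\sup_{x\in Q}U_{0,t}(x,Q_z))^{1/2}$. Since the square root is subadditive, $\iota$ is submultiplicative. By Lemma~\ref{har}(i) and Jensen's inequality,
$$\iota(T+1)\lesssim\E\sum_zu_T(Q_z)^{1/2}\lesssim T^d\,\E\bar Z_T^{1/2}+\sum_{|z|>T}(1_QP_T)(Q_z)^{1/2}\to0 .$$
Choose $T_1$ with $\iota(T_1)<1$. The process $\la1,\nu U_{0,t}\ra^{1/2}$ is a supermartingale, so its mean is at most $\sum_z\nu(Q_z)^{1/2}\iota(T_1)^{\lfloor t/T_1\rfloor}$.
\end{proof}

\subsection{Proofs of Theorems \ref{t1}--\ref{t4}}

\noindent\textit{Proof of Theorem \ref{t1}:}
Part (i) follows from Proposition~\ref{marg} and monotonicity. Define
$$\beta_c:=\sup\{\beta:\ p^*(\beta)\ge1+2/d\}.$$
Proposition~\ref{marg} gives $\beta_c>\beta_2$, and \eqref{hyp} with $\beta'=\beta_2$ gives $\beta_c^2\le\frac d2\beta_2^2$. By Lemma~\ref{usc}, $p^*(\beta_c)\ge1+2/d$. By Lemma~\ref{lsc}, this inequality cannot be strict. By \eqref{hyp}, $p^*$ is strictly decreasing on $[\beta_2,\beta_c]$. Its continuity on this interval follows from monotonicity, Proposition~\ref{marg} and Lemmas~\ref{lsc} and~\ref{usc}. Part (iii) is Proposition~\ref{gap}.\qed

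\medskip
The next two proofs need the following moment bound for the superprocess.

\begin{lemma}\label{mom}
If $X_0$ is Lebesgue measure and $1<q<p^*$, then
$$\sup_{n,z}\E\sup_{s\in[n,n+1]}X_s(Q_z)^q<\infty.$$
\end{lemma}

\begin{proof}
Fix $p\in(q,p^*)$ and $f\in C_c^+(\R^d)$. Put $w_t:=fU_{0,t}$, $\mathcal Z_t:=\la1,w_t\ra$ and $\mathcal S:=\int_0^\infty\|w_t\|^2\ud t$. The function $f$ is bounded by a finite sum of indicators of cubes. So Doob's inequality and Lemma~\ref{sig} show that $\sup_t\mathcal Z_t$ and $\mathcal S^{1/2}$ belong to $L^p$.

Let $v$ start from $\theta f$, with $f_1=0$. By \eqref{dual} and the inequality $\e^{-y}-1+y\le y^p$,
$$\E\big[\e^{-\theta\la f,X_t\ra}-1+\theta\la f,X_t\ra\big]\le\theta^p\,\E\mathcal Z_t^p+\E\int_0^t\|v_s\|^2\ud s .$$
Let $\tau$ be the time at which $\int_0^t\|w_s\|^2\ud s$ reaches $\theta^{-2}$. Given $\F_\tau$, the integral of $\|v_s\|^2$ after $\tau$ has mean at most $\la1,v_\tau\ra\le\theta\mathcal Z_\tau$. Therefore, by H\"older's inequality,
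$$\E\int_0^\infty\|v_s\|^2\ud s\le\E[\theta^2\mathcal S\wedge1]+\theta\,\E\big[\sup_t\mathcal Z_t;\ \theta^2\mathcal S\ge1\big]\lesssim\theta^p .$$
Hence $\pp(\la f,X_t\ra\ge1/\theta)\lesssim\theta^p$, uniformly in $t$. By translation invariance, $\sup_{t,z}\E X_t(Q_z)^q<\infty$.

Finally, let $\phi(x):=\exp(-\sqrt{1+|x-z|^2})$, so that $|\Delta\phi|\le C\phi$. By \eqref{mp}, $\e^{Ct}\la\phi,X_t\ra$ is a submartingale. By Minkowski's inequality, $\la\phi,X_t\ra$ is bounded in $L^q$. Doob's inequality on $[n,n+1]$ completes the proof.
\end{proof}

\noindent\textit{Proof of Theorem \ref{t3}:}
Put $\phi_t:=\int_0^tP_sf\,\ud s$ and $\mathcal Y_T:=\la f,Y_T\ra-T\la f,1\ra$.

\smallskip
\noindent Step 1 (upper bound). Let $1<p<p^*$. Apply \eqref{mp} with the test function $\phi_{T-s}$. It shows that $\mathcal Y_T$ is the terminal value of a continuous martingale with bracket
$$\int_0^T\big(2\la\phi_{T-s}^2,X_s\ra+\beta^2\G(\phi_{T-s}X_s)\big)\ud s\ \lesssim\ \sum_{n<T}\sum_z\bar\phi_z^2\,(\mathcal X_{n,z}+\mathcal X_{n,z}^2).$$
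Here $\mathcal X_{n,z}:=\sup_{s\in[n,n+1]}X_s(Q_z)$, and
$$\bar\phi_z:=\sup_{Q_z}\phi_T\lesssim(1+|z|)^{2-d}\e^{-|z|/\sqrt T}.$$
BDG, the subadditivity of $x^{p/2}$ and Lemma~\ref{mom} give
$$\E|\mathcal Y_T|^p\lesssim T\sum_z\bar\phi_z^p\lesssim T^{p\xi(p)}\log T.$$
Letting $p\uparrow p^*$ proves the upper bound for every $q<p^*$.

\smallskip
\noindent Step 2 (reduction of the lower bound). Let $1<q<p^*$. By \eqref{dual},
$$\E[\mathcal Y_T\mid F]=\beta\int_0^T\!\!\int\phi_{T-s}(x)\,\bu_s(x)\,F(\ud s,x)\,\ud x .$$
Let $\rho=T^\epsilon$ with $\epsilon\in(0,1/2]$. For large $T$, we have $\phi_{T-s}(x)\gtrsim\rho^{2-d}$ when $s\le T/2$ and $|x|\le3\rho$. By Jensen's inequality, Doob's inequality, BDG and \eqref{cells},
$$\|\mathcal Y_T\|_q\gtrsim\rho^{2-d}\,\E\Lambda,\qquad\text{where }\ \Lambda^2:=\int_0^{T/2}\sum_{|z|\le2\rho}\bu_s(Q_z)^2\,\ud s .$$
We claim that
\begin{equation}\label{lam}
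\E\Lambda\ge(T\rho^d)^{1/p^*-o(1)} .
\end{equation}
The choices $\epsilon=1/2$ and $\epsilon\downarrow0$ then give the two terms in $\xi(p^*)$. The case $q=1$ follows from Step 1 and the interpolation inequality $\|\cdot\|_q\le\|\cdot\|_1^a\|\cdot\|_{q'}^{1-a}$, with $1<q<q'<p^*$.

\smallskip
\noindent Step 3 (proof of \eqref{lam}). If $\beta\le\beta_2$, then $p^*=2$, and \eqref{lam} is Jensen's inequality, because $\Lambda$ is a norm of $\bu$.

Suppose that $\beta>\beta_2$. Fix $p>p^*$, and let $A$ and $L$ be as in Lemma~\ref{peak}. Let $n$ be the largest integer with $A^{pn}\le T\rho^d(\log T)^{-d-3}$. Consider the points $(t,w)$ of $3nL\,\Z^{1+d}$ with $0\le t\le T/4$ and $|w|\le\rho$. Their number $N$ satisfies $NA^{-pn}\ge\log T$ for large $T$. Call $(t,w)$ \emph{good} if $\bu_t(Q_w)\ge1/2$. Call it \emph{successful} if the translate of $\mathcal H_n$ by $(t,w)$ occurs.

The variables $\bu_t(Q_w)$ have mean $1$ and are bounded in $L^q$. So each point is good with probability at least some $c_1>0$. Hence, with probability at least $c_1/2$, there are at least $c_1N/2$ good points.

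Examine the points in increasing order of $t$. The translates of $\mathcal H_n$ depend on disjoint regions of the white noise. The success of a point is therefore independent of its goodness and of everything examined before it. The probability that there are at least $c_1N/2$ good points, none of them successful, is thus at most
$$(1-A^{-pn})^{c_1N/2}=o(1).$$

Let $\sigma$ be the first integer time at which $\bu_\sigma(Q_z)\ge A^n/2$ for some $|z|\le2\rho$. We have shown that $\pp(\sigma\le T/2-1)\ge c_1/4$ for large $T$. On this event,
$$\E[\Lambda\mid\F_\sigma]\ge\int_0^1(\bu_\sigma P_s)(Q_z)\,\ud s\gtrsim A^n .$$
Since $A^n=(T\rho^d)^{1/p-o(1)}$, letting $p\downarrow p^*$ proves \eqref{lam}.\qed

\medskip
\noindent\textit{Proof of Theorem \ref{t2}:}
(i) If $f_1=0$, then $\la1,v_t\ra$ is a non-negative supermartingale. By \eqref{dual}, the Laplace functionals of $X_t$ converge. Since $p^*>1$, Lemma~\ref{mom} gives tightness and uniform integrability. This proves the first assertion.

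If $\beta<\beta_c$, then $\xi(p^*)<1$. By Theorem~\ref{t3} and the Borel--Cantelli lemma, $T^{-1}\la f,Y_T\ra\to\la f,1\ra$ a.s.\ along $T=j^C$, for a large $C$. Monotonicity of $Y_T$ extends this to all $T$.

At $\beta_c$ we have $\xi(p^*)=1$, so a separate argument is needed. The following one covers all $\beta\le\beta_c$. Put $w_t:=\int_0^tfU_{s,t}\,\ud s$, and split this integral at $s=(t-R)^+$. We bound the recent part by \eqref{two} and the older part by Minkowski's inequality. This gives
$$\E\Big(\int_0^T\|w_t\|^2\ud t\Big)^{1/2}\le C_R\sqrt T+T\,\E\Big(\int_R^\infty\|fU_{0,t}\|^2\ud t\Big)^{1/2}.$$
By Lemma~\ref{sig} with $q=1$, the last expectation tends to $0$ as $R\to\infty$. So the left side is $o(T)$.

Let $v$ solve \eqref{ll} with $f_0=0$ and $f_1=\theta f/T$. Then $v\le\theta w/T$, so $\int_0^T\|v_t\|^2\ud t\to0$ in probability. Moreover,
$$\la1,v_T\ra=\theta\la f,1\ra-\int_0^T\|v_t\|^2\ud t+\beta\int_0^T\!\!\int v_t(x)F(\ud t,x)\,\ud x,$$
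and the bracket of the stochastic integral is at most $C\int_0^T\|v_t\|^2\ud t$. Hence $\la1,v_T\ra\to\theta\la f,1\ra$ in probability. By \eqref{dual}, $T^{-1}\la f,Y_T\ra\to\la f,1\ra$ in probability. These variables are non-negative and have mean $\la f,1\ra$, so the convergence holds in $L^1$.

(ii) By \eqref{dual}, Jensen's inequality and Proposition~\ref{gap},
$$\E X_t(Q_z)^{1/2}\le\E\,\bu_t(Q)^{1/2}=\E\bar Z_t^{1/2}\lesssim\e^{-ct}.$$
This gives the first assertion. Conditioning on $X_n$, we also get
$$\E\Big(\int_n^{n+1}\la f,X_s\ra\ud s\Big)^{1/2}\lesssim\E\la e_0,X_n\ra^{1/2}\lesssim\e^{-cn}.$$
Summing over $n$ shows that $\E\la f,Y_\infty\ra^{1/2}<\infty$.\qed

\medskip
\noindent\textit{Proof of Theorem \ref{t4}:}
By \eqref{dual},
\begin{equation}\label{surv}
\pp_\mu(X_t\ne0)=\sup_\theta\E\big[1-\e^{-\la v_t^\theta,\mu\ra}\big]\le\la1,\mu\ra\sup_\theta m_\theta(t).
\end{equation}
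The upper bound for $\beta\le\beta_2$ now follows from \eqref{ode}. For $\beta_2<\beta\le\beta_c$ it follows from Proposition~\ref{decay}(ii).

For the lower bound, let $p\in(1,p^*)$, or let $p=2$ if $\beta<\beta_2$. Use $1-\e^{-y}\ge y-y^p$, the bound $v^\theta_t\le\theta\bu_t$, and Proposition~\ref{decay}(i). These give
$$\pp_\mu(X_t\ne0)\ge\la1,\mu\ra\theta-Ct\theta^p\qquad\forall\theta>0,\ t\ge4.$$
Take $\theta=ct^{-1/(p-1)}$ with $c$ small.

Finally, let $\beta>\beta_c$. By the Markov property, \eqref{surv} and \eqref{ode},
$$\pp_\mu(X_{t+1}\ne0)\le\E_\mu[\la1,X_t\ra\wedge1]\le\E\la1,\mu U_{0,t}\ra^{1/2}.$$
The right side is exponentially small by Proposition~\ref{gap}.\qed

\appendix
\section{Appendix: proof of Proposition \ref{marg}}

Throughout, $\beta=\beta_2$ and $\gamma:=p-1$. By Lemma~\ref{crit}(ii), it suffices to show that $\liminf_k\sum_rb_k(r)=0$ for every $\gamma<1$ close to $1$.

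\smallskip
\noindent\textbf{Step 1. Reduction to a pinning model.}
Let $B$ and $B'$ be independent Brownian motions with initial density $1_QP_r$. Put $D:=B'-B$, and let $\mathcal B$ be the closed ball of radius $\sqrt d$ about $0$. In the definition of $b_k(r)$, write one factor $(1_QP_rU_{0,k})(Q_z)$ as an integral over $B$. By the Cameron--Martin formula, its weight shifts $F(\ud s,x)$ by $\beta g(x-B_s)\ud s$. Therefore
$$b_k(r)\le\bE_B\,\E\Big(\bE_{B'}\Big[\e^{\beta^2\ell_k}\,\e^{\beta\int_0^kF(\ud s,B'_s)-\beta^2k/2};\ D_k\in\mathcal B\Big]\Big)^\gamma .$$

The process $\eta_t:=\int_0^tF(\ud s,B_s)$ is a standard Brownian motion, independent of $B$. Given $(B,B',\eta)$, the second exponential above has mean
$$\mathcal E_k:=\exp\Big(\beta\int_0^kg(D_s)\,\ud\eta_s-\frac{\beta^2}2\int_0^kg(D_s)^2\ud s\Big).$$
Conditioning on $\eta$ and applying Jensen's inequality, we obtain
\begin{equation}\label{pin}
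b_k(r)\le\E\Psi^\gamma,\qquad\text{where }\ \Psi:=\bE\big[\e^{\beta^2\ell_k}\mathcal E_k;\ D_k\in\mathcal B\big].
\end{equation}
Here $D$ has generator $\Delta$ and is independent of $\eta$. Its initial density $\psi_r$ satisfies
$$\|\psi_r\|\lesssim(1+r)^{-3/4},\qquad \sup\psi_r\lesssim(1+r)^{-3/2}.$$

\smallskip
\noindent\textbf{Step 2. Paths with few contacts.}
For small $\delta>0$, let $H:=-\Delta-(\beta^2-\delta)g$, and put
$$t_\delta(r):=\bE\big[\e^{(\beta^2-\delta)\ell_k};\ D_k\in\mathcal B\big]=\la\psi_r,\e^{-kH}1_{\mathcal B}\ra .$$
By \eqref{sub}, the function $t\mapsto\la1_{\mathcal B},\e^{-tH}1_{\mathcal B}\ra$ has integral at most $C/\delta$. By the spectral theorem it is then non-increasing, so $\|\e^{-kH}1_{\mathcal B}\|^2\lesssim(\delta k)^{-1}$. By symmetry and \eqref{sub}, we also have $\la1,\e^{-kH}1_{\mathcal B}\ra\lesssim1/\delta$. Hence
\begin{equation}\label{few}
t_\delta(r)\lesssim\min\big\{(1+r)^{-3/4}(\delta k)^{-1/2},\ (1+r)^{-3/2}\delta^{-1}\big\}.
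\end{equation}
Since $\ell_k\le k$, the choice $\delta=1/k$ gives
\begin{equation}\label{mean}
\E\Psi\lesssim k(1+r)^{-3/2}.
\end{equation}

\smallskip
\noindent\textbf{Step 3. A rare event which contacts make much more likely.}
Let $\hat{\mathbf P}_x$ be the law of $D$, started from $x$ and weighted by the martingale $\e^{\beta^2\ell_t}h(D_t)/h(x)$. Under this law, $D$ is a symmetric diffusion on $L^2(h^2\ud x)$ with Dirichlet form $\int|\nabla\phi|^2h^2$.

Consider two independent copies of this diffusion. By \eqref{gs} and $d\ge3$, the measure $h^2\otimes h^2$ gives mass at most $CR^2$ to the ball of radius $R\ge1$ in $\R^{2d}$. So logarithmic cut-off functions $\phi$, equal to $1$ on the support of $g\otimes g$, can have arbitrarily small energy. Fix such a $\phi$, with compact support, whose energy is smaller than $\beta^2(\int gh^2)^2$. By the spectral theorem and Jensen's inequality, the Feynman--Kac semigroup with potential $\beta^2g\otimes g$ grows exponentially when tested against $\phi$.

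Let $\nu$ be the normalised restriction of $h^2\ud x$ to a ball so large that $\phi$ is supported in its square. Put $W_n:=\hat\bE_\nu\mathcal E_n$, which is a function of $(\eta_s)_{s\le n}$ with mean $1$. Then, for some $c_0>0$ and all large $n$,
$$\E W_n^2=\hat\bE_\nu^{\otimes2}\exp\Big(\beta^2\int_0^ng(D_s)g(D'_s)\ud s\Big)\ge\e^{3c_0n},
\qquad\E W_n^3\le\e^{3\beta^2n}.$$

Put $\pi(\lambda):=\E[W_n;W_n>\lambda]$. The integral of $\pi$ over $(0,\infty)$ is $\E W_n^2$. Each of the ranges $\lambda<1$ and $\lambda>\e^{3\beta^2n}$ contributes at most $1$ to it. So for large $n$ there is $\lambda\in[1,\e^{3\beta^2n}]$ with $\lambda\pi(\lambda)\ge\e^{2c_0n}$. Set
$$\varepsilon:=\pi(\lambda),\qquad k:=\lfloor\lambda/\varepsilon\rfloor .$$
Then $\e^{c_0n}\le k\le\e^{6\beta^2n}$ and $\varepsilon^2\ge\e^{2c_0n}/(k+1)$. Also $\pp(W_n>\lambda)\le\varepsilon/\lambda$. Consequently there is a fixed $\theta'\in(0,1/2)$ such that, for all large $n$,
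\begin{equation}\label{test}
n\asymp\log k,\qquad\pp(W_n>\lambda)\le1/k,\qquad\E[W_n;W_n>\lambda]=\varepsilon\ge k^{-\theta'} .
\end{equation}
From now on, $k\to\infty$ along the values just constructed.

\smallskip
\noindent\textbf{Step 4. Paths with many contacts.}
Fix $\theta\in(\theta',1/2)$. For an integer $j$, say that the window $[j,j+n]$ \emph{fires} if $W_n$, evaluated on the increments of $\eta$ in this window, exceeds $\lambda$. Let $\mathcal A$ be the event that at least $k^{(\theta-\theta')/2}$ windows contained in $[0,k]$ fire.

Within each residue class of $j$ modulo $n$, the number of firings is binomial, with mean at most $1$. By Chernoff's bound, $\pp(\mathcal A)$ decays faster than any power of $k$.

Let $\mathbf Q_x$ be the law of $(D,\eta)$ obtained by weighting $\hat{\mathbf P}_x\otimes\pp$ with the martingale $\mathcal E$. Under $\mathbf Q_x$, the process $D$ has law $\hat{\mathbf P}_x$, and $\eta-\beta\int g(D_s)\ud s$ is an independent Brownian motion. Under $\mathbf Q_\nu$, the window $[0,n]$ fires with probability $\varepsilon$.

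Let $\tau_1$ be the first visit of $D$ to the support of $g$. Put $\sigma_i:=\lceil\tau_i\rceil+1$, and let $\tau_{i+1}$ be the first visit after time $\sigma_i+n$. The transition density of $\hat{\mathbf P}$ is at least $\mathsf p_{2s}(y-x)h(y)/h(x)$. So, given the past at time $\tau_i$, the law of $D_{\sigma_i}$ dominates $c\nu$. The window $[\sigma_i,\sigma_i+n]$ therefore fires with conditional probability at least $c\varepsilon$.

On the event $\{\ell_k>k^\theta\}$, at least $\lfloor k^\theta/(n+2)\rfloor-1$ of these windows lie in $[0,k]$. Compare their number of firings with a binomial variable. By \eqref{test}, that variable has mean at least $ck^{\theta-\theta'}/\log k$. Chernoff's bound shows that
$$\omega_k:=\sup_x\mathbf Q_x(\mathcal A^c,\ \ell_k>k^\theta)$$
decays faster than any power of $k$.

\smallskip
\noindent\textbf{Step 5. Conclusion.}
Take $\delta=k^{-\theta}$, and split the paths according to whether $\ell_k\le k^\theta$. The function $h$ is bounded above, and it is bounded below on $\mathcal B$. Together with \eqref{mean}, this gives
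$$\E[\Psi;\mathcal A^c]\lesssim t_\delta(r)+\min\{\omega_k,\ k(1+r)^{-3/2}\}.$$
By \eqref{pin} and H\"older's inequality,
\begin{equation}\label{fin}
b_k(r)\lesssim t_\delta(r)^\gamma+\min\{\omega_k,\ k(1+r)^{-3/2}\}^\gamma+k^\gamma(1+r)^{-3\gamma/2}\,\pp(\mathcal A)^{1-\gamma}.
\end{equation}
For any $\gamma\in(2/3,1)$, the sums over $r$ of the last two terms tend to $0$.

For the first term, take the geometric mean of the two bounds in \eqref{few}, with weights $a$ and $1-a$:
$$t_\delta(r)\lesssim(1+r)^{-3/2+3a/4}\,k^{\theta(1-a/2)-a/2}.$$
At $a=2/3$, the exponent of $k$ is $(2\theta-1)/3<0$. Fix $a<2/3$ so that this exponent is still negative. Then $3/2-3a/4>1$. So for every $\gamma<1$ close to $1$, we have $\sum_rt_\delta(r)^\gamma\to0$. By \eqref{fin}, $\sum_rb_k(r)\to0$, as required.\qed

\small
\begin{thebibliography}{99}
\bibitem{BT} Berger, Q., Toninelli, F.L.: On the critical point of the random walk pinning model in dimension $d=3$. Electron. J. Probab. 15, 654--683 (2010).
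\bibitem{Bir} Birkner, M.: A condition for weak disorder for directed polymers in random environment. Electron. Commun. Probab. 9, 22--25 (2004).
\bibitem{BGK} Birkner, M., Geiger, J., Kersting, G.: Branching processes in random environment: a view on critical and subcritical cases. In: Interacting Stochastic Systems, 269--291. Springer, 2005.
\bibitem{BGH} Birkner, M., Greven, A., den Hollander, F.: Collision local time of transient random walks and intermediate phases in interacting stochastic systems. Electron. J. Probab. 16, 552--586 (2011).
\bibitem{BS} Birkner, M., Sun, R.: Annealed vs quenched critical points for a random walk pinning model. Ann. Inst. H. Poincar\'e Probab. Statist. 46, 414--441 (2010); Disorder relevance for the random walk pinning model in dimension 3. Ibid. 47, 259--293 (2011).
\bibitem{BGT} Bojdecki, T., Gorostiza, L.G., Talarczyk, A.: A long range dependence stable process and an infinite variance branching system. Ann. Probab. 35, 500--527 (2007).
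\bibitem{CH} Carmona, P., Hu, Y.: Strong disorder implies strong localization for directed polymers in a random environment. ALEA 2, 217--229 (2006).
\bibitem{CRZ} Chen, Z.-Q., Ren, Y.-X., Zhao, G.: Persistence and local extinction for superprocesses in random environments. Preprint.
\bibitem{CSY} Comets, F., Shiga, T., Yoshida, N.: Directed polymers in a random environment: path localization and strong disorder. Bernoulli 9, 705--723 (2003).
\bibitem{CV} Comets, F., Vargas, V.: Majorizing multiplicative cascades for directed polymers in random media. ALEA 2, 267--277 (2006).
\bibitem{CG} Cox, J.T., Griffeath, D.: Occupation times for critical branching Brownian motions. Ann. Probab. 13, 1108--1132 (1985).
\bibitem{DGLT} Derrida, B., Giacomin, G., Lacoin, H., Toninelli, F.L.: Fractional moment bounds and disorder relevance for pinning models. Comm. Math. Phys. 287, 867--887 (2009).
\bibitem{FHX} Fan, Z., Hong, J., Xiong, J.: Some quenched and annealed limit theorems for superprocesses in random environments. Stoch. Proc. Appl. 188, 104686 (2025).
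\bibitem{GLT} Giacomin, G., Lacoin, H., Toninelli, F.L.: Marginal relevance of disorder for pinning models. Comm. Pure Appl. Math. 63, 233--265 (2010).
\bibitem{Iscoe} Iscoe, I.: A weighted occupation time for a class of measure-valued branching processes. Probab. Theory Relat. Fields 71, 85--116 (1986).
\bibitem{J1} Junk, S.: Fluctuations of partition functions of directed polymers in weak disorder beyond the $L^2$-phase. Preprint (2022).
\bibitem{J2} Junk, S.: Local limit theorem for directed polymers beyond the $L^2$-phase. Preprint (2023).
\bibitem{JL1} Junk, S., Lacoin, H.: Strong disorder and very strong disorder are equivalent for directed polymers. Preprint (2024).
\bibitem{JL2} Junk, S., Lacoin, H.: The tail distribution of the partition function for directed polymers in the weak disorder phase. Comm. Math. Phys. 406 (2025).
\bibitem{MSZ} Mukherjee, C., Shamov, A., Zeitouni, O.: Weak and strong disorder for the stochastic heat equation and continuous directed polymers in $d\ge3$. Electron. Commun. Probab. 21, no. 61 (2016).
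\bibitem{Myt} Mytnik, L.: Superprocesses in random environments. Ann. Probab. 24, 1953--1978 (1996).
\bibitem{MX} Mytnik, L., Xiong, J.: Local extinction for superprocesses in random environments. Electron. J. Probab. 12, 1349--1378 (2007).
\bibitem{Nel} Nelson, E.: The free Markoff field. J. Funct. Anal. 12, 211--227 (1973).
\bibitem{RY} Revuz, D., Yor, M.: Continuous Martingales and Brownian Motion, 3rd edn. Springer, 1999.
\bibitem{Yang} Yang, T.: Functional limit theorems for weighted occupation times of supercritical superprocesses. arXiv:2610.12503 (2026).
\end{thebibliography}
\end{document}
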